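\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{ex*}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\low}{\text{lower terms}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Exp}{Exp}

\title{On Chow Rings of Framed Quiver Moduli and Lyndon Words}
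\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetric quiver and an arbitrary stability condition, we construct an explicit basis of monomials in Chern classes for the integral Chow ring of every framed moduli space. We show that such a basis need not exist for non-symmetric quivers. The construction also yields explicit free generators of the Cohomological Hall algebra and a combinatorial formula for the quantized Donaldson--Thomas invariants of every symmetric quiver.
\end{abstract}

\section*{Introduction}

Moduli spaces of semi-stable quiver representations are usually singular. Adding a framing produces non-singular varieties, the smooth models of Engel and Reineke \cite{ER}, which carry universal bundles. For the trivial stability condition, the smooth models are the non-commutative Hilbert schemes. In this paper we ask which monomials in the Chern classes of the universal bundles form a basis of the Chow ring when the stability condition is \emph{not} trivial.

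For non-commutative Hilbert schemes, the answer is known. Franzen \cite{F1} found such a basis for the $m$-loop quiver, and Franzen and Mozgovoy \cite{FM} extended his theorem to all quivers. Both proofs compare the monomials with the cells of a cell decomposition (cf.\ \cite{R05}, \cite{ER}). The cells are constructed from the fact that the framing generates the representation, and this fails for other stability conditions. For those, there is a presentation of the Chow ring in terms of the Cohomological Hall algebra (CoHa, for short) of Kontsevich and Soibelman \cite{KS}; see \cite{F1}, \cite{F2} and \cite{FR}. The presentation does not single out a basis.

There is a parallel question about the CoHa itself. Efimov \cite{Efimov} proved that the CoHa of a symmetric quiver is free graded commutative, and its generators are counted by the quantized Donaldson--Thomas invariants. The space of generators has since been described by geometry (\cite{Chen}, \cite{FR}), by vertex algebras \cite{DM} and by zonotopal algebras \cite{RRT}; see \cite{R24} for a survey. On the combinatorial side, Reineke \cite{R12} used Lyndon words in a degeneration of the CoHa to compute the quantized invariants of the $m$-loop quiver, and an algebraic approach to his formula is hinted at in \cite[Sect.\ 10]{FR}. For symmetric quivers with enough loops, Reineke, Rhoades and Tewari \cite{RRT} expressed the numerical invariants as numbers of orbits of break divisors.

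We treat both questions by one construction. Every monomial in the Chern classes is encoded by a forest, and every forest is factored into \emph{atoms}, which are essentially Lyndon words. The factorization does not depend on the stability condition $\theta$. Our first main result, Theorem~\ref{main}, says that for a symmetric quiver and any $\theta$, a $\Z$-basis of the Chow ring is obtained from the basis for the non-commutative Hilbert scheme by discarding the monomials which have an atom of positive weight. The theorem is proved under a hypothesis which is also satisfied by every quiver when $\theta=0$, so it contains the basis theorems of \cite{F1} and \cite{FM}. Its conclusion holds for all dimension vectors, framings and stability conditions if and only if the quiver is symmetric. For the Kronecker quiver there may be no $\Z$-basis of monomials in Chern classes at all, and we do not construct bases of another kind for such quivers. The second main result, Theorem~\ref{free}, lists monomials in Chern classes which freely generate the rational CoHa of a symmetric quiver. It leads to a formula of Reineke's type for all symmetric quivers (Corollary~\ref{dt}).

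The first section contains the integral version of the presentation of the Chow ring and the combinatorics of forests. Coding multi-partitions by trees goes back to \cite{R05} and \cite{ER}, and the use of Lyndon words is suggested by \cite{R12}. What is particular to our coding is the order in which a tree is read. In the second section we show that, for this order, the leading term of a CoHa-product is that of a signed shuffle product of words (Proposition~\ref{lead}). The basis theorem then follows from a theorem of Radford, without any cell decomposition. The third section gives the applications to the CoHa.

\section{Terminology and facts}

We work over an algebraically closed field $\kk$. Chow rings have integer coefficients unless stated otherwise, and $\N$ contains $0$.

\subsection{Notation}

Let $Q$ be a finite quiver with a totally ordered set of vertices $I$ and with $a_{ij}$ arrows from $i$ to $j$. We call a vertex $i$ \textbf{balanced} if $a_{ij}=a_{ji}$ for all $j$. Thus $Q$ is \textbf{symmetric} if all vertices are balanced. Let $\epsilon_i\in\N^I$ be the unit vectors. For $d,e\in\N^I$, put
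$$
|d|=\sum_i d_i,\qquad a(d)=\sum_{i,j}d_ia_{ij}\epsilon_j,\qquad \chi(d,e)=\sum_{i,j}(\delta_{ij}-a_{ij})d_ie_j .
$$

Let $d,n\in\N^I$ and let $\theta:\Z^I\to\Z$ be linear. The group $G_d=\prod_i\Gl_{d_i}$ acts on the space $R_d$ of representations $W$ of $Q$ on the spaces $\kk^{d_i}$. It also acts on the space $\hat R_{d,n}=R_d\oplus\bigoplus_i\Hom(\kk^{n_i},\kk^{d_i})$ of framed representations $(W,f)$. We call $(W,f)$ \textbf{$\theta$-stable} if
\begin{itemize}
\item[(S1)] $\theta(\dim U)\leq0$ for every subrepresentation $U\subseteq W$, and
\item[(S2)] $\theta(\dim W/U)>0$ for every proper subrepresentation $U\subset W$ containing $\im f$.
\end{itemize}
This is stability in the sense of King \cite{King}. Indeed, $(W,f)$ is a representation $\hat W$ of dimension vector $(1,d)$ of the quiver $\hat Q$ which has an additional vertex $\infty$ and $n_i$ arrows $\infty\to i$. Define a linear form $\hat\theta$ by $\hat\theta(0,p)=(|d|+1)\theta(p)-|p|$ and $\hat\theta(1,d)=0$. It vanishes on no proper non-zero sub-dimension vector of $(1,d)$, and the subrepresentations of $\hat W$ on which it is positive correspond to the violations of (S1) and (S2). Hence the stable locus is a principal $G_d$-bundle over a smooth, possibly empty, variety
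$$
M^\theta_{d,n}.
$$
The $G_d$-modules $\kk^{d_i}$ induce the universal bundles $\UU_i$ on it. If $\theta(d)=0$, then (S1) defines the semi-stable locus $R_d^{\theta\text{-sst}}$, and $M^\theta_{d,n}$ is the \textbf{smooth model} of \cite{ER}. For $\theta=0$, it is the \textbf{non-commutative Hilbert scheme}.

\subsection{A presentation of the Chow ring}

The equivariant Chow ring \cite{EG} of a point, and thus of $R_d$ and $\hat R_{d,n}$, is
$$
\HH_d=\Z[x_{i,k}\mid i\in I,\ 1\leq k\leq d_i]^{\Sigma_d},
$$
where $\Sigma_d=\prod_i\Sigma_{d_i}$ is a product of symmetric groups. Restriction to the stable locus gives a surjection $\HH_d\to A^*(M^\theta_{d,n})$. It sends the $k$-th elementary symmetric polynomial $e_{i,k}$ in $x_{i,1},\ldots,x_{i,d_i}$ to $c_k(\UU_i)$.

For $d=p+q$, write $x'$ for the variables $x_{i,k}$ with $k\leq p_i$ and $x''$ for the others. The \textbf{CoHa} is $\HH=\bigoplus_d\HH_d$ with the associative multiplication (cf.\ \cite[Thm.\ 2]{KS})
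\begin{equation}\label{product}
f*g=\sum_\pi\pi.\Big(f(x')g(x'')\prod_{i,j,k,l}(x''_{j,l}-x'_{i,k})^{a_{ij}-\delta_{ij}}\Big)
\end{equation}
for $f\in\HH_p$ and $g\in\HH_q$. Here $\pi$ runs through $\Sigma_d/(\Sigma_p\times\Sigma_q)$. We note three consequences of this formula. First,
\begin{equation}\label{commute}
f*g=(-1)^{\chi(p,q)}g*f\qquad\text{if $p$ is supported on balanced vertices.}
\end{equation}
Second, the map $\sigma:\HH\to\HH$ which multiplies an element of $\HH_d$ by $\prod_{i,k}x_{i,k}^{n_i}$ satisfies $\sigma(f*g)=\sigma(f)*\sigma(g)$. Third, put $\Delta_d=\prod_i\prod_{k<l}(x_{i,l}-x_{i,k})$ and $\rho_d(f)=\Delta_d^{-1}\sum_{\pi\in\Sigma_d}\sign(\pi)\,\pi.f$. For arbitrary polynomials $f$ and $g$, we have
\begin{equation}\label{rho}
\rho_p(f)*\rho_q(g)=\rho_d\Big(f(x')g(x'')\prod_{i,j,k,l}(x''_{j,l}-x'_{i,k})^{a_{ij}}\Big).
\end{equation}
This follows by summing over $\Sigma_p\times\Sigma_q$ first, as $\Delta_d=\Delta_p(x')\Delta_q(x'')\prod_{i,k,l}(x''_{i,l}-x'_{i,k})$.

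Presentations of the following kind are due to Franzen (\cite{F1}, \cite{F2}) and Franzen--Reineke \cite[Sect.\ 8]{FR}. We include a proof because we need integer coefficients.

\begin{prop}\label{presentation}
For any quiver, the kernel of $\HH_d\to A^*(M^\theta_{d,n})$ is
$$
\sum_{\substack{p+q=d\\ \theta(p)>0}}\HH_p*\HH_q\ +\sum_{\substack{p+q=d\\ q\neq0,\ \theta(q)\leq0}}\HH_p*\sigma(\HH_q).
$$
If $\theta(d)=0$, the first sum is the kernel of $\HH_d\to A^*_{G_d}(R_d^{\theta\text{\rm-sst}})$.
\end{prop}

\begin{proof}
The kernel is the image of $A_*^{G_d}(X)$, where $X\subseteq\hat R_{d,n}$ is the unstable locus. To each summand we attach the variety $Y\subseteq\hat R_{d,n}\times\prod_i\Gr_{p_i}(\kk^{d_i})$ of triples $(W,f,U)$ such that $U$ is a subrepresentation of $W$. For the second sum we also require $\im f\subseteq U$. As $Y$ is a vector bundle over the product of Grassmannians, we have $A^*_{G_d}(Y)=\HH_p\otimes\HH_q$. The class of $Y$ is $\prod(x''_{j,l}-x'_{i,k})^{a_{ij}}$, multiplied by $\prod(x''_{j,l})^{n_j}$ in the second case. Integration over the Grassmannians shows that the push-forward to $\hat R_{d,n}$ maps $g\otimes h$ to $g*h$ and to $g*\sigma(h)$, respectively. It remains to see that the proper map $\bigsqcup Y\to X$ induces a surjection of equivariant Chow groups.

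This map is onto on $K$-points for every field $K\supseteq\kk$. Indeed, let $\hat W$ be a $K$-point of $X$. Over an extension $L$ of some finite degree $r$, it has a subrepresentation $\hat U$ on which $\hat\theta$ is positive. Regard $\hat U$ as a $K$-subrepresentation of $\hat W\otimes_KL\cong\hat W^{\oplus r}$. It has a filtration whose subquotients embed into $\hat W$, and $\hat\theta$ is positive on one of them.

As principal $G_d$-bundles are Zariski locally trivial, the induced map of the mixed quotients which define the equivariant Chow groups is onto on $K$-points as well. Taking for $K$ the function field of a subvariety of the target, we see that this subvariety is the birational image of a subvariety of the source. This proves the surjectivity. The proof for $R_d^{\theta\text{-sst}}$ is the same.
\end{proof}

\subsection{Words and forests}

Let $i\in I$. We read a word in the letters $0$ and $1$ from left to right and keep track of a vector $b\in\N^I$ of \emph{buds}, starting with $b=\epsilon_i$. As long as $b\neq0$, the next letter receives a \textbf{color} $j\in I$ by the following rule:
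\begin{quote}
$j$ is the least vertex different from $i$ with $b_j>0$, and $j=i$ if there is no such vertex.
\end{quote}
The letter $0$ replaces $b$ by $b-\epsilon_j$, and the letter $1$ replaces $b$ by $b-\epsilon_j+a(\epsilon_j)$. An occurrence of the letter $1$ is called a \textbf{node}. We write $c(v)$ for the color of a node $v$. The dimension vector of a word, or of a set $D$ of nodes, is the sum of the $\epsilon_{c(v)}$ over its nodes. We abbreviate $a(D)=a(\dim D)$.

\begin{defn*}
A word is a \textbf{tree} of color $i$ if $b$ becomes $0$ for the first time after its last letter. A non-empty word is a \textbf{block} of color $i$ if $b\in\{0,\epsilon_i\}$ holds after its last letter, but after no earlier letter. The block is \textbf{returning} if it ends with $b=\epsilon_i$, and \textbf{closing} if it ends with $b=0$.
\end{defn*}

A tree of color $i$ is the same as a sequence of returning blocks followed by one closing block. No block is a proper left subword of another one of the same color. We order these blocks lexicographically, with $0<1$. The closing block $0$ is the least one, and all others begin with $1$. The rule for the colors was chosen to ensure the following:
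\begin{equation}\label{inside}
\text{just before a letter of color $j$ which is not the first of its block, }\ b_j\geq1+\delta_{ij}.
\end{equation}
Indeed, if $j=i$, then $b$ is a multiple of $\epsilon_i$ other than $0$ and $\epsilon_i$.

\begin{lem}\label{closing}
Let $i$ be balanced. There is at most one closing block of color $i$ other than $0$. If it exists, it has the form $10\cdots0$, and $a_{ii}=0$. Every closing block of color $i$ is smaller than every returning block of color $i$.
\end{lem}

\begin{proof}
If $b_i$ is positive after some letter of a block, then it stays positive until the end of the block by \eqref{inside}. So all nodes $v$ of a closing block satisfy $a_{c(v)i}=0$. The first node has color $i$. A second node would have a color $j$ with $a_{ij}>0$, contradicting $a_{ij}=a_{ji}=0$. The last assertion holds because a block $10\cdots0$ is smaller than any other block which begins with $1$.
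\end{proof}

Put $N=|n|$. We fix a \textbf{root sequence} $i_1,i_2,\ldots$ in which every vertex occurs infinitely often, and such that the partial sums $n(t)=\epsilon_{i_1}+\cdots+\epsilon_{i_t}$ satisfy $n(N)=n$.

\begin{defn*}
A \textbf{forest} is a sequence $S=(S_1,S_2,\ldots)$, where $S_t$ is a tree of color $i_t$ and almost all $S_t$ are the word $0$. It is \textbf{early} if $S_t=0$ for all $t>N$, and \textbf{late} if $S_t=0$ for all $t\leq N$. The forest without nodes is denoted by $\emptyset$.
\end{defn*}

We identify $S$ with the infinite word $S_1S_2\cdots$ and order forests lexicographically. The \textbf{position} of a letter is the number of earlier letters of the same color. The position of a node $v$ is denoted by $\gamma(v)$. Suppose that we are reading $S_t$, that $r_j$ letters of $S$ of color $j$ have been read, and that $D$ is the set of all nodes read. Then
\begin{equation}\label{count}
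r+b=n(t)+a(D).
\end{equation}
In particular, $r=n(t-1)+a(D)$ at the beginning of each block of $S_t$.

Recording the positions of the nodes of each color is a bijection from forests to $I$-tuples of finite subsets of $\N$. Indeed, such a tuple determines the word letter by letter. Every tree ends because there are only finitely many nodes, and every position is reached because every vertex occurs infinitely often in the root sequence. A forest is late if and only if $\gamma(v)\geq n_{c(v)}$ for all its nodes.

Let $\dim S=d$. For each node of color $i$, count the earlier letters $0$ of color $i$. These numbers form a partition $\lambda^i_1\geq\cdots\geq\lambda^i_{d_i}\geq\lambda^i_{d_i+1}=0$. We put $\deg S=\sum_i|\lambda^i|$ and define elements of $\HH_d$ of this degree by
$$
c_S=\prod_{i\in I}\prod_{k=1}^{d_i}e_{i,k}^{\lambda^i_k-\lambda^i_{k+1}},\qquad
s_S=\prod_{i\in I}s_{\lambda^i}(x_{i,1},\ldots,x_{i,d_i})=\rho_d\Big(\prod_vx_v^{\gamma(v)}\Big).
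$$
Here $s_\lambda$ is the Schur polynomial, and $x_v=x_{i,k}$ if $v$ is the $k$-th node of color $i$. The $c_S$ run through all monomials in the $e_{i,k}$, and the $s_S$ form another basis of $\HH_d$. In an expression ``$\kappa s_S+\low$'', the lower terms are an integer combination of elements $s_T$ with $T<S$, $\dim T=\dim S$ and $\deg T=\deg S$. There are only finitely many such $T$.

\begin{lem}\label{chern}
We have $c_S=s_S+\text{\rm lower terms}$.
\end{lem}

\begin{proof}
By \cite[I.6]{Mac}, $c_S-s_S$ is a combination of elements $s_T$ with $T\neq S$ such that each partition $\mu^i$ of $T$ is dominated by $\lambda^i$. If $\mu^i\neq\lambda^i$, then $\mu^i_k>\lambda^i_k$ for the last index $k$ at which they differ. So at the first position of color $i$ at which $S$ and $T$ differ, $S$ has the letter $1$ and $T$ has the letter $0$. As this holds for every such $i$, we get $T<S$.
\end{proof}

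\subsection{Lyndon words and atoms}

A non-empty word over a totally ordered alphabet is a \textbf{Lyndon word} if it is lexicographically smaller than all its proper non-empty right subwords. Every word $u$ is a non-increasing product of Lyndon words in a unique way. Let $m_l(u)$ be the multiplicity of $l$ in this product. We use the following form of Radford's theorem (\cite{Radford}, \cite[Thm.\ 6.1]{Reut}): if $P_u$ denotes the shuffle product of all Lyndon factors of $u$, divided by $\prod_lm_l(u)!$, then $P_u-u$ is a non-negative integer combination of words smaller than $u$.

\begin{lem}\label{radford}
The largest word which arises by shuffling $u$ and $u'$ is the word $u''$ with $m_l(u'')=m_l(u)+m_l(u')$ for all $l$. The only shuffles giving $u''$ are those which keep all Lyndon factors intact and arrange them in non-increasing order.
\end{lem}

\begin{proof}
There are $\kappa=\prod_l\binom{m_l(u'')}{m_l(u)}$ shuffles of the latter kind. On the other hand, the shuffle product $u\sh u'$ is bounded coefficientwise by $P_u\sh P_{u'}=\kappa P_{u''}$.
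\end{proof}

We apply this to the alphabet of returning blocks of a fixed color.

\begin{defn*}
The \textbf{atoms} of a tree are the Lyndon factors of its sequence of returning blocks, together with its closing block if this is not $0$. The atoms of a forest $S$ are the atoms of all its trees $S_t$, each labeled by its index $t$. An atom $w$ has the \textbf{weight} $\theta(\dim w)$ and the \textbf{sign} $\varepsilon(w)=(-1)^{\chi(\dim w,\dim w)}$.
\end{defn*}

A forest is thus the same as a finite multiset of atoms which contains at most one closing block for each index $t$. Let $m_w(S)$ be the multiplicity of $w$ in $S$. We call two forests $S$ and $S'$ \textbf{compatible} if, for each $t$, at least one of $S_t$ and $S'_t$ has the closing block $0$. In this case there is a forest $S\cup S'$ with $m_w(S\cup S')=m_w(S)+m_w(S')$.

\begin{ex*}
Let $I=\{1,2\}$ with $a_{12}=a_{21}=2$ and no loops. Let $d=(2,2)$ and $n=(1,0)$, so that an early forest is a tree of color $1$. We underline the letters of color $2$. The words
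$$
A=1\,\underline{10}\,0,\qquad B=1\,\underline{01}\,0,\qquad C=1\,\underline{11}\,000
$$
are returning blocks with $B<A<C$, and $F=1\,\underline{00}$ is a closing block. Write $u_k=e_{1,k}$ and $v_k=e_{2,k}$. There are twelve trees of dimension vector $d$. Seven of them consist of one returning block followed by $0$. Their monomials are
$$
1,\quad u_1,\quad u_1^2,\quad v_1,\quad v_1^2,\quad v_2,\quad v_1v_2.
$$
The other five are the following:
$$
\begin{array}{c|ccccc}
S&AA0&AB0&BA0&BB0&CF\\ \hline
\text{atoms}&A,\ A&A,\ B&BA&B,\ B&C,\ F\\
c_S&u_1v_1&u_1v_1^2&u_1v_2&u_1v_1v_2&u_1^3
\end{array}
$$
\end{ex*}

\section{A basis of the Chow group}

We consider the following condition on $Q$, $d$ and $\theta$:
\begin{itemize}
\item[(B)] Every vector $0\leq p\leq d$ with $\theta(p)>0$ is supported on balanced vertices.
\end{itemize}
It holds for all $d$ and $\theta$ if $Q$ is symmetric, and for all $Q$ and $d$ if $\theta=0$. We call a forest \textbf{admissible} if it is early and has no atom of positive weight.

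\begin{thm}\label{main}
Assume {\rm(B)}. Then $A^*(M^\theta_{d,n})$ is a free abelian group, and the monomials
$$
c_S=\prod_{i\in I}\prod_{k=1}^{d_i}c_k(\UU_i)^{\lambda^i_k-\lambda^i_{k+1}}
$$
attached to the admissible forests $S$ of dimension vector $d$ form a basis.

If moreover $\theta(d)=0$, then $A^*_{G_d}(R_d^{\theta\text{\rm-sst}})$ has a $\Z$-basis consisting of the $c_S$, where $S$ runs through all forests of dimension vector $d$ whose atoms have weight zero.
\end{thm}

\subsection{A connection between the CoHa-multiplication and shuffles of blocks}

Let $S$ and $S'$ be forests with disjoint sets of nodes $V$ and $V'$. We join $v\in V$ and $v'\in V'$ by $a_{c(v)c(v')}$ edges. An \textbf{orientation} $\omega$ declares one end of each edge to be its head. For $v\in V\sqcup V'$, put
$$
\xi(v)=\gamma(v)+\sharp\{\text{edges with head }v\},
$$
where $\gamma(v)$ is the position of $v$ in its own forest. Expanding the product in \eqref{rho} gives
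\begin{equation}\label{expand}
s_S*s_{S'}=\sum_\omega(-1)^{\sharp\{\text{edges with head in }V\}}\ \rho\Big(\prod_{v\in V\sqcup V'}x_v^{\xi(v)}\Big).
\end{equation}
In each color, the variables of $V$ precede those of $V'$. A summand vanishes unless $\xi$ is injective on the nodes of each color. In that case we call $\omega$ \textbf{regular}. The summand is then $\pm s_{Z(\omega)}$, where $Z(\omega)$ is the forest with set of nodes $V\sqcup V'$ and positions $\xi$.

The first case needs no symmetry.

\begin{lem}\label{separate}
If $S$ is early and $S'$ is late, then $s_S*s_{S'}=s_{S\cup S'}+\text{\rm lower terms}$.
\end{lem}

\begin{proof}
By \eqref{count}, the orientation with all heads in $V'$ contributes $s_{S\cup S'}$. Let $\omega$ be any regular orientation. We compare $Z=Z(\omega)$ letter by letter with $S_1\cdots S_N$, which is a left subword of $S\cup S'$.

Suppose that the words agree so far, that the nodes read are the same nodes $D\subseteq V$ in both words, and that no edge has its head in $D$. Let the next letter have color $j$ and position $r$. Then $r<n_j+a(D)_j$ by \eqref{count}, whereas every $v'\in V'$ of color $j$ has $\xi(v')\geq n_j+a(D)_j$. So if the next letter of $Z$ is a node $v$, then $v\in V\setminus D$, and $r=\xi(v)\geq\gamma(v)\geq r$. Thus $v$ is also the next letter of $S$, and it is not the head of any edge.

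It follows that either $Z$ has the letter $0$ at the first disagreement, whence $Z<S\cup S'$, or all heads lie in $V'$.
\end{proof}

Let $\binom{m+m'}{m}_z$ be the Gaussian binomial coefficient. It counts the shuffles of $m$ objects with $m'$ objects by their number of inversions.

\begin{prop}\label{lead}
Let $S$ and $S'$ be compatible forests, and assume that all nodes of $S$ have balanced colors. Then
$$
s_S*s_{S'}=\pm\prod_w\binom{m_w(S)+m_w(S')}{m_w(S)}_{\varepsilon(w)}\,s_{S\cup S'}+\text{\rm lower terms}.
$$
In particular, the coefficient of $s_{S\cup S'}$ is $\pm1$ if $S$ and $S'$ have no atom in common.
\end{prop}

\begin{proof}
The assumption on the colors has the following consequence. If $v$ is a node of one of the two forests and $D$ is a set of nodes of the other, then
\begin{equation}\label{edges}
\text{the number of edges between $v$ and $D$ is }a(D)_{c(v)}.
\end{equation}

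\emph{Step 1: Shuffles.} A \emph{shuffle} of $S$ and $S'$ interleaves, for each $t$, the returning blocks of $S_t$ with those of $S'_t$, and then appends the larger of the two closing blocks. The omitted closing block is $0$ by compatibility. The result is a forest $Z$ with set of nodes $V\sqcup V'$. Orient each edge towards the end which occurs later in $Z$. Let $v$ be a node of one forest, and let $D$ be the set of nodes of the other which precede it in $Z$. By \eqref{count}, the position of $v$ in $Z$ is $\gamma(v)+a(D)_{c(v)}$, and this is $\xi(v)$ by \eqref{edges}. So the orientation is regular, its forest is $Z$, and it determines the shuffle.

Each pair $(v,v')\in V\times V'$ such that $v'$ precedes $v$ accounts for $a_{c(v)c(v')}$ heads in $V$. If $c(v)=c(v')$, it also accounts for one inversion of the exponents. So the shuffle contributes $s_Z$ to \eqref{expand} with the sign
\begin{equation}\label{sign}
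\prod_{v'\text{ precedes }v}(-1)^{\chi(\epsilon_{c(v)},\epsilon_{c(v')})}.
\end{equation}
By Lemma~\ref{radford}, applied for each $t$, the largest forest arising from a shuffle is $S\cup S'$. The shuffles which produce it differ only in the way they interleave the copies of the same atom $w$ from $S$ and from $S'$. Exchanging two adjacent copies multiplies \eqref{sign} by $\varepsilon(w)$. So the shuffles contribute exactly the asserted coefficient.

It remains to prove the following claim: if $\omega$ is regular and does not come from a shuffle, then $Z=Z(\omega)$ is smaller than the forest of some shuffle.

\emph{Step 2: The inductive hypothesis.} We read $Z$ block by block. Suppose that we stand at the beginning of a block $R$ of $Z_t$, and that
\begin{itemize}
\item[(i)] the blocks read so far, with their nodes, are the beginning of a shuffle of $S$ and $S'$;
\item[(ii)] every edge with an end among the nodes read so far points to the end which occurs later in $Z$.
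\end{itemize}
This is true at the beginning of $Z$. Put $i=i_t$. Let $U\subseteq V$ and $U'\subseteq V'$ be the nodes read so far, and let $P$ and $P'$ be the first blocks of $S_t$ and $S'_t$ which have not been used. For a node $v$ which has not been read, let $\eta(v)$ be the number of edges with head $v$ whose other end has not been read either.

From now on we measure positions in $Z$, $S$ and $S'$ from the beginning of $R$, $P$ and $P'$, and we denote these relative positions by $\bar\xi$ and $\bar\gamma$. If $v\in V\setminus U$ has color $j$, then \eqref{count}, (ii) and \eqref{edges} give
\begin{align*}
\bar\xi(v)&=\xi(v)-n(t-1)_j-a(U)_j-a(U')_j,\\
\bar\gamma(v)&=\gamma(v)-n(t-1)_j-a(U)_j,\\
\xi(v)&=\gamma(v)+a(U')_j+\eta(v).
\end{align*}
The same computation applies to $V'\setminus U'$. So all nodes which have not been read satisfy
\begin{equation}\label{relative}
\bar\xi(v)=\bar\gamma(v)+\eta(v),\qquad\bar\gamma(v)\geq0,\qquad\eta(v)\geq0.
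\end{equation}

\emph{Step 3: The next block.} Suppose that $R$ begins with a node of $V$. We show that $R\leq P$, and that in case of equality both blocks have the same nodes, all with $\eta=0$.

The first node of $R$ has color $i$ and $\bar\xi=0$. By \eqref{relative}, it is the first letter of $P$ and has $\eta=0$. Suppose that $R$ and $P$ share a non-empty proper left subword, with the same nodes $D\subseteq V$, all with $\eta=0$. In both blocks, the next letter has the same color $j$ and the same relative position $r$. By \eqref{count} and \eqref{inside},
$$
r=\delta_{ij}+a(D)_j-b_j<a(D)_j.
$$
All edges between $D$ and $V'\setminus U'$ have their heads in $V'$. Hence every $v'\in V'\setminus U'$ of color $j$ satisfies $\bar\xi(v')\geq\eta(v')\geq a(D)_j>r$. So if the next letter of $R$ is a node $v$, then $v\in V\setminus(U\cup D)$, and therefore $\bar\gamma(v)\geq r=\bar\xi(v)$. By \eqref{relative}, $v$ is the next letter of $P$ and $\eta(v)=0$. Thus $R$ has the letter $0$ at the first disagreement with $P$, if there is one. This proves the assertion.

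As \eqref{edges} and \eqref{relative} are symmetric in the two forests, the same holds with $P'$ in place of $P$ if $R$ begins with a node of $V'$. If $R$ does not begin with a node, then $R=0$. In all cases, $R\leq\max(P,P')$.

\emph{Step 4: Proof of the claim.} If $\max(P,P')$ is closing, then both $P$ and $P'$ are closing. This follows from Lemma~\ref{closing} if $i$ is balanced, and from $P=0$ if it is not. Consequently, the blocks read so far, followed by $\max(P,P')$, are always the beginning of a shuffle. If $R<\max(P,P')$, then $Z$ is smaller than the forest of this shuffle, and we are done.

Let $R=\max(P,P')$. If $R$ is returning, then by Step 3 it is one of $P$ and $P'$ together with its nodes, and these have $\eta=0$. So (i) and (ii) hold after $R$. If $R$ is closing, the same is true, and the other one of $P$ and $P'$ is $0$ by compatibility. Then (i) and (ii) hold at the beginning of $Z_{t+1}$. So if the case $R<\max(P,P')$ never occurs, (i) and (ii) hold after all nodes have been read, and $\omega$ comes from a shuffle.
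\end{proof}

\subsection{A basis of the relations}

\begin{proof}[Proof of Theorem~\ref{main}]
We replace $\HH$ by its quotient algebra $\bigoplus_{e\leq d}\HH_e$ and only consider forests of dimension vector at most $d$. Put
$$
J=\sum_{\theta(p)>0}\HH_p*\HH,\qquad K=\sum_{q\neq0}\HH*\sigma(\HH_q).
$$
By (B) and \eqref{commute}, $J$ is a two-sided ideal. In particular, it contains the summands of $K$ with $\theta(q)>0$. So Proposition~\ref{presentation} identifies $A^*(M^\theta_{d,n})$ with the component of dimension vector $d$ of $\HH/(J+K)$.

Write a forest as $S=S^+\cup S^-$, where $S^+$ consists of the atoms of positive weight and $S^-$ of the others. By (B), the nodes of $S^+$ have balanced colors. Proposition~\ref{lead} gives
\begin{equation}\label{plusminus}
s_{S^+}*s_{S^-}=\pm s_S+\low,
\end{equation}
so these products form a $\Z$-basis of $\HH$. We can also write $S=S^{\rm early}\cup S^{\rm late}$ uniquely as the union of an early and a late forest. Define
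$$
\tau_S=\begin{cases}s_{S^+}*s_{S^-}&\text{if }S^+\neq\emptyset,\\ s_{S^{\rm early}}*s_{S^{\rm late}}&\text{if }S^+=\emptyset.\end{cases}
$$
By \eqref{plusminus} and Lemma~\ref{separate}, we have $\tau_S=\pm s_S+\low$. So the $\tau_S$ form a $\Z$-basis of $\HH$, too. Note that $\tau_S=s_S$ if $S$ is admissible.

\emph{Step 1: $J$ is spanned by the $\tau_S$ with $S^+\neq\emptyset$.} Let $J'\subseteq J$ be the span of these elements. Write $p'\succ p$ if $\theta(p')>\theta(p)$, or if $\theta(p')=\theta(p)$ and $|p'|<|p|$. We prove $\HH_p*\HH\subseteq J'$ for the finitely many $p\leq d$ with $\theta(p)>0$ by descending induction along $\succ$. By \eqref{plusminus}, it suffices to treat the products
$$
s_{S^+}*s_{S^-}*s_{T^+}*s_{T^-}
$$
with $\dim S=p$ and $p+\dim T\leq d$. If $S^-\neq\emptyset$, then $\dim S^+\succ p$. If $T^+\neq\emptyset$, then $p+\dim T^+\succ p$. In both cases the product lies in $J'$ by induction.

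In the remaining case, $S=S^+$ and $T=T^-$. These forests are compatible. For if $S_t$ and $T_t$ both had non-zero closing blocks, then $i_t$ would be balanced and the two blocks would be equal by Lemma~\ref{closing}, although their weights differ. So the product is $\tau_{S\cup T}$, which lies in $J'$.

\emph{Step 2: $J+K$ is spanned by the $\tau_S$ with $S$ not admissible.} The group $\sigma(\HH_q)$ is spanned by the $s_T$ with $T$ late and $\dim T=q$. So the elements in question lie in $J+K$.

For the converse, \eqref{plusminus} and induction show that every $s_S$ is congruent modulo $J$ to a combination of elements $s_T$ with $T\leq S$ and $T^+=\emptyset$. A forest which is smaller than a late forest is late, as it begins with $N$ zeros. Hence
\begin{itemize}
\item[(a)] modulo $J$, the group $\sigma(\HH_q)$ is spanned by the $s_T$ with $T$ late, $T^+=\emptyset$ and $\dim T=q$.
\end{itemize}
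As the $\tau_S$ span $\HH$, we also know that
\begin{itemize}
\item[(b)] modulo $J$, the group $\HH$ is spanned by the $s_E*\sigma(h)$ with $E$ admissible and $h\in\HH$.
\end{itemize}
Let $f\in\HH$ and $g\in\HH_q$ with $q\neq0$. We compute modulo the two-sided ideal $J$. By (b), the product $f*\sigma(g)$ is a sum of elements
$$
s_E*\sigma(h)*\sigma(g)=s_E*\sigma(h*g).
$$
By (a), each of these is a combination of elements $s_E*s_T=\tau_{E\cup T}$, where $T\neq\emptyset$ is late and $T^+=\emptyset$. Such a forest $E\cup T$ is not admissible. Together with Step 1, this proves Step 2.

\emph{Step 3: Chern classes.} By Step 2, the $s_S$ with $S$ admissible form a $\Z$-basis of $\HH/(J+K)$. By triangularity of the $\tau_T$, every $s_T$ is congruent modulo $J+K$ to a combination of elements $s_{T'}$ with $T'\leq T$ admissible. So Lemma~\ref{chern} shows that the $c_S$ with $S$ admissible are related to this basis by a unitriangular integer matrix. This proves the first assertion.

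The same argument with Step 1 in place of Step 2 shows that the $c_S$ with $S^+=\emptyset$ form a basis of $\HH/J$. If $\theta(\dim S)=0$, then $S^+=\emptyset$ means that all atoms of $S$ have weight zero. This gives the second assertion.
\end{proof}

\begin{rem}
Let us keep the assumption (B).
\begin{enumerate}
\item The proof refines the presentation of the Chow ring. The $\tau_S$, with $S$ not admissible and $\dim S=d$, form a $\Z$-\emph{basis} of the ideal of relations. Their leading coefficients are $\pm1$, so any product of Chern classes can be expanded in the basis by repeatedly subtracting them.
\item For $\theta=0$, the admissible forests are the early ones. A forest is early if and only if for every $0\leq p\leq d$ with $p\neq d$ there is a vertex $j$ with
$$
p_j<d_j\qquad\text{and}\qquad\lambda^j_{d_j-p_j}+p_j<n_j+a(p)_j.
$$
The left-hand side of the second inequality is the position of the $(p_j+1)$-st node of color $j$. If the forest is not early, the condition fails for $p=\dim(S_1\cdots S_N)$. If it fails for some $p$, then \eqref{count} shows inductively that the first $N$ trees contain at most $p_j$ nodes of color $j$ for all $j$. We thus recover the basis of \cite{FM}, and for the $m$-loop quiver that of \cite{F1}.
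\item Over the complex numbers, the same monomials form a basis of $H^*(M^\theta_{d,n};\Z)$. Indeed, the cycle map is an isomorphism over $\Z$ by \cite[Thm.\ 5.1]{FR} and the remark after its proof, applied to $\hat Q$.
\end{enumerate}
\end{rem}

\begin{ex*}[continued]
Let $\theta(p)=p_1-p_2$. The only atom of positive weight in our twelve trees is $F$. So the eleven monomials other than $u_1^3$ form a basis of the Chow ring of the smooth model. Its Poincar\'e polynomial, graded by codimension, is $1+2z+4z^2+3z^3+z^4$. The relation $\tau_{CF}$ is the product $1*1\in\HH_{(1,0)}*\HH_{(1,2)}$. Using $u_2=0$, it reads
$$
u_1^3=2u_1^2v_1-u_1v_1^2-2u_1v_2+2v_1v_2.
$$
\end{ex*}

\subsection{Two non-symmetric examples}

The first example shows that no further quiver can be allowed if $\theta$ is to be arbitrary.

\begin{cor}
The monomials of the admissible forests form a basis of $A^*(M^\theta_{d,n})$ for all $d$, $n$ and $\theta$ if and only if $Q$ is symmetric.
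\end{cor}

\begin{proof}
One direction is Theorem~\ref{main}. Suppose that $a_{ij}>a_{ji}$. Take $d=\epsilon_i+\epsilon_j$, $n=\epsilon_j$ and $\theta(p)=p_i-p_j$. By Proposition~\ref{presentation}, the Chow ring is $\Z[x_i,x_j]/(x_j,(x_j-x_i)^{a_{ij}})$, which has rank $a_{ij}$. But there are only $a_{ji}$ early forests of dimension vector $d$.
\end{proof}

The second example shows that a different choice of monomials cannot work in general.

\begin{prop}
Let $Q$ be the Kronecker quiver with two arrows $1\to2$. Let $d=(2,3)$, $n=(1,0)$ and $\theta(p)=3p_1-2p_2$. No set of monomials in the Chern classes of $\UU_1$ and $\UU_2$ is a $\Z$-basis of $A^*(M^\theta_{d,n})$.
\end{prop}

\begin{proof}
A semi-stable representation of dimension vector $d$ is stable, and hence indecomposable. By Kronecker's classification, there is only one indecomposable representation $W$ of this dimension vector. Its spaces $W_1$ and $W_2$ consist of the linear and the quadratic forms in two variables, and the arrows multiply by the variables. It is stable, because a line in $W_1$ generates a plane in $W_2$, and $W_1$ generates $W_2$. A framing $f\in W_1$ is stable if and only if it is non-zero, and the automorphisms of $W$ are the scalars. So $M^\theta_{d,n}=\mathbb{P}^1$ and $\UU_i=W_i\otimes\mathcal{O}(1)$. The two monomials of degree one are $2$ and $3$ times the class of a point.
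\end{proof}

\section{Generators of the Cohomological Hall algebra}

In this section, $Q$ is symmetric. We give a polynomial of degree $k$ in $\HH_d$ the bidegree $(d,2k+\chi(d,d))$. Then $\HH_\Q=\HH\otimes\Q$ is a bigraded algebra with finite-dimensional components. It is graded commutative in the sense of \eqref{commute}. We call an element of $\HH_d$, or a forest or atom of dimension vector $d$, \textbf{even} or \textbf{odd} according to the parity of $\chi(d,d)$.

\subsection{Free generators}

\begin{defn*}
A forest, or a tree, is \textbf{primitive} if it consists either of a single atom or of two copies of the same odd atom.
\end{defn*}

The freeness in the next theorem is due to Efimov \cite{Efimov}. The new point is the list of generators. The proof does not use Efimov's result.

\begin{thm}\label{free}
The algebra $\HH_\Q$ is the free graded commutative algebra on the monomials $c_S$, where $S$ runs through the primitive forests.
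\end{thm}

\begin{proof}
We first show that every $s_S$ lies in the subalgebra generated by these monomials. We use induction on $|\dim S|$ and, for a fixed bidegree, on $S$. For primitive $S$, apply Lemma~\ref{chern}. Let $S\neq\emptyset$ be not primitive, and let $w$ be an atom of $S$ of multiplicity $m$. Write $S=S'\cup S''$, where $S'$ consists of two copies of $w$ if $w$ is odd and $m$ is even, and of one copy otherwise. Then $S'$ is primitive, so $S''\neq\emptyset$. By Proposition~\ref{lead}, we have $s_{S'}*s_{S''}=\pm\kappa s_S+\low$, where
$$
\kappa=\begin{cases}
\binom m1_{1}=m&\text{if $w$ is even,}\\[2pt]
\binom m1_{-1}=1&\text{if $w$ is odd and $m$ is odd,}\\[2pt]
\binom m2_{-1}=m/2&\text{if $w$ is odd and $m$ is even.}
\end{cases}
$$
As $\kappa\neq0$, this completes the induction.

It remains to compare dimensions. The free algebra has a basis indexed by the finite multisets of primitive forests in which no odd forest is repeated. By Lemma~\ref{closing}, there is at most one closing atom for each index $t$, and it is odd. A forest consisting of two copies of an atom is even. Hence taking the union is a bijection from these multisets to the set of all forests. It preserves bidegrees, because $s_{S\cup S'}$ is, up to sign, one of the summands in \eqref{expand}. So the surjection from the free algebra onto $\HH_\Q$ is bijective in each bidegree.
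\end{proof}

In particular, the primitive monomials of dimension vector $d\neq0$ form a $\Q$-basis of $\HH_d\otimes\Q$ modulo all products $\HH_p*\HH_q$ with $p,q\neq0$. By \cite[Sect.\ 9]{FR}, this quotient is the rational equivariant Chow ring of the locus of simple representations in $R_d$.

\subsection{Donaldson--Thomas invariants}

We normalize the quantized Donaldson--Thomas invariants $\Omega_d(z)$ like the polynomials $\tilde\Omega_d$ of \cite[Sect.\ 3]{FR}, that is, by
\begin{equation}\label{defdt}
\sum_d\frac{(-z^{1/2})^{\chi(d,d)}\,y^d}{\prod_i\prod_{k=1}^{d_i}(1-z^k)}
=\Exp\Big(\frac1{1-z}\sum_{d\neq0}(-z^{1/2})^{\chi(d,d)}\,\Omega_d(z)\,y^d\Big).
\end{equation}
Here $\Exp$ turns sums into products and sends $z^{k/2}y^d$ to $(1-z^{k/2}y^d)^{-1}$. As for forests, the degree of a tree is the number of pairs of letters of the same color in which a $0$ precedes a $1$. For quivers with one vertex, a formula of the following type was found by Reineke \cite{R12}.

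\begin{cor}\label{dt}
Let $Q$ be a symmetric quiver, and let $i$ be any vertex with $d_i>0$. Then
$$
(1+z+\cdots+z^{d_i-1})\,\Omega_d(z)=\sum_Tz^{\deg T},
$$
where $T$ runs through the finitely many primitive trees of color $i$ and dimension vector $d$.
\end{cor}

\begin{proof}
The left-hand side of \eqref{defdt} is the signed Hilbert series of $\HH_\Q$. By Theorem~\ref{free},
$$
\frac{\Omega_d(z)}{1-z}=\sum_Sz^{\deg S},
$$
summed over the primitive forests of dimension vector $d$. This holds for every root sequence. Choose one with $i_1=i$. The primitive forests with $S_1\neq0$ correspond to the primitive trees of color $i$. Those with $S_1=0$ correspond to all primitive forests for the sequence $i_2,i_3,\ldots$, and the initial letter $0$ raises their degree by $d_i$. Hence
$$
\frac{\Omega_d(z)}{1-z}=\sum_Tz^{\deg T}+z^{d_i}\,\frac{\Omega_d(z)}{1-z},
$$
which is the assertion.
\end{proof}

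\begin{ex*}[continued]
The atoms $A$ and $B$ are even. So the primitive trees of dimension vector $(2,2)$ are $BA0$ and the seven trees with a single returning block. Their degrees give $(1+z)\,\Omega_{(2,2)}(z)=1+2z+3z^2+2z^3$, and therefore $\Omega_{(2,2)}(z)=1+z+2z^2$. For the dimension vector $(2,4)$, there are four trees of color $1$, of degrees $0,1,2,3$. The first three have a single returning block. The last one is $CC0$, which is primitive because $C$ is odd. We obtain $\Omega_{(2,4)}(z)=1+z^2$.
\end{ex*}

\end{document}
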